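\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Tm}{\T_\fm}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

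\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\rH}{H}

\title[Multiplicities in Drinfeld modular Jacobians]{Multiplicities of Galois representations in Jacobians of Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multiplicity of an absolutely irreducible mod~$\ell$ Galois representation in the Jacobian of the Drinfeld modular curve $X_0(\fn)$ over $\F_q(t)$, for every level $\fn$ and every prime $\ell\nmid q$. It equals $2$ if the representation is trivial on the decomposition group at infinity, and $1$ otherwise. In the first case, which occurs even in prime level, the local Hecke algebra has Cohen--Macaulay type $3$ and so is not Gorenstein. The proof compares two descriptions of the component group at infinity, one by ramification and one by cusp forms unramified at infinity.

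\noindent MSC: 11G18 (primary); 11F80, 11G09, 11F33

\noindent Keywords: Drinfeld modular curves, multiplicity one, Hecke algebras, Galois representations
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $A=\F_q[t]$, and let $F$ be the fraction field of $A$. For a monic polynomial $\fn$, the Jacobian $J=J_0(\fn)$ of the Drinfeld modular curve $X_0(\fn)$ is an abelian variety over $F$ with an action of the algebra $\T$ generated by all Hecke operators, including those at the primes dividing $\fn$. By the work of Drinfeld~\cite{drinfeld}, a maximal ideal $\fm\subset\T$ of residue characteristic $\ell\ne p$ gives a semi-simple representation
$$\rho_\fm:G_F\to\GL_2(\T/\fm)$$
of the absolute Galois group of $F$. It is unramified at every prime $\fp\nmid\fn$ of $A$, where an arithmetic Frobenius $\Frob_\fp$ has characteristic polynomial $X^2-T_\fp X+q^{\deg\fp}$.

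If $\rho_\fm$ is absolutely irreducible, then $J[\fm]$ is a direct sum of copies of $\rho_\fm$. The multiplicity problem, which for the classical modular curves goes back to Mazur~\cite{mazur}, asks for the number of copies. It is tied to the question whether the completion $\Tm$ is a Gorenstein ring.

We answer both questions for all $q$, all $\fn$ and all $\ell\neq p$. Let $D_\infty\supset I_\infty$ be decomposition and inertia groups at the infinite place of $F$, and let $M=\Ta_\ell(J)_\fm$ be the $\fm$-adic Tate module. Recall that the Cohen--Macaulay type of $\Tm$ is the minimal number of generators of the $\Tm$-module $\Hom(\Tm,\Z_\ell)$, and that $\Tm$ is Gorenstein exactly when its type is $1$.

\begin{thm}\label{thm:main}
Let $\fm\subset\T$ be a maximal ideal of residue characteristic $\ell\neq p$ such that $\rho_\fm$ is absolutely irreducible.
\begin{enumerate}[(a)]
\item If $\rho_\fm(D_\infty)\ne\{1\}$, then $J[\fm]\simeq\rho_\fm$, the ring $\Tm$ is Gorenstein, and $M$ is free of rank $2$ over it.
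\item If $\rho_\fm(D_\infty)=\{1\}$, then $J[\fm]\simeq\rho_\fm\oplus\rho_\fm$, and $\Tm$ has Cohen--Macaulay type $3$.
\end{enumerate}
\end{thm}

Earlier work on the Gorenstein property of these algebras concerns the Eisenstein ideals. P\'al~\cite{pal} proved that in prime level the Eisenstein ideal is locally principal, and Papikian and Wei~\cite{papikian-wei} studied composite levels of small degree. If $\ell\nmid q-1$, then Frobenius at infinity has distinct eigenvalues and Theorem~\ref{thm:main} follows from the uniformisation of $J$ by an argument of Mazur. The content of the theorem lies in the case $\ell\mid q-1$, where the eigenvalues coincide for every $\fm$. To our knowledge the multiplicity had not been determined in that case, and neither of the two inequalities contained in (b) was known.

Over $\Q$ the corresponding difficulty arises at the prime $\ell$, when Frobenius is scalar there. Kilford~\cite{kilford} discovered failures of multiplicity one in prime level for $\ell=2$. Wiese~\cite{wiese-mult} showed that multiplicity one fails for representations of weight one with scalar Frobenius, and Kilford and Wiese~\cite{kilford-wiese} found multiplicity $2$ in all their examples. Calegari and Geraghty~\cite{calegari-geraghty} obtained the value $2$ by patching, for odd $\ell$ and under conditions on the level. For Shimura curves, multiplicity $2$ was found by Ribet~\cite{ribet-mult}, and Manning~\cite{manning} proved an exact formula in minimal level under the Taylor--Wiles hypothesis. Theorem~\ref{thm:main} requires no hypothesis of either kind, and it includes $\ell=2$.

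For a rational prime $N$, the Hecke algebra of the classical Jacobian $J_0(N)$ is Gorenstein at all maximal ideals of odd residue characteristic~\cite{mazur}. The analogous statement over $\F_q(t)$ is false.

\begin{cor}\label{cor:examples}
Case (b) of Theorem~\ref{thm:main} occurs in some level if and only if $\ell\mid q-1$, and it then occurs in infinitely many levels. If $\ell\ge5$ and $3\ell\mid q-1$, it occurs in infinitely many prime levels.
\end{cor}

For instance, for $q=31$ the $5$-torsion of the elliptic curve $y^2+t^5xy+5y=x^3$ occurs twice in the Jacobian of prime level $t^{15}-11$.

The upper bound for the multiplicity comes from an integral statement. The representation $\rho_\fm$ lifts to a representation $\rho$ on $V=\Tm^2$ with $\Tr\rho(\Frob_\fp)=T_\fp$ for $\fp\nmid\fn$ (see \S\ref{ss:tate}). Let $\fa\subset\Tm$ be the ideal generated by the entries of the matrices $\rho(\tau)-1$ with $\tau\in I_\infty$. Thus $\Tm/\fa$ is the largest quotient over which $\rho$ is unramified at infinity. Let $\Phi$ be the component group of the N\'eron model of $J$ at infinity.

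\begin{thm}[The component group and the Tate module]\label{thm:structure}
Let $\fm$ be as in Theorem~\ref{thm:main}. Then
$$\Phi_\fm\simeq\Tm/\fa\qquad\text{and}\qquad M\simeq V\otimes_{\Tm}N,$$
where $N$ is the quotient of the module of coinvariants $V_{D_\infty}$ by its $\Z_\ell$-torsion.
\end{thm}

We now describe the proofs. The Jacobian has split toric reduction at infinity, and Fourier expansions show that the toric part of $M$ is free of rank $1$ over $\Tm$. We prove that it generates $M$ as a Galois module. This is equivalent to a level lowering statement: the universal eigenform becomes old at infinity modulo $\fa$. A theorem of de Jong gives this statement once the Euler factors at $\fn$ have been removed, and a form of Ihara's lemma allows us to put them back. In this way no local deformation condition at $\fn$ is needed.

For the lower bound we identify $\Tm/\fa$ with the quotient of a Hecke algebra $\Lambda$ of forms unramified at infinity by one non-zero-divisor. Multiplicity one would give a Frobenius eigenline over this quotient, and a computation with $2\times2$ matrices rules this out. The fact that a scalar Frobenius obstructs the existence of such a line over the Hecke algebra is the `doubling' phenomenon of \cite{wiese-one}, \cite{calegari-geraghty} and \cite{dimitrov-wiese}. Some care is required because, in the case of interest, $\ell$ divides the orders of stabilisers in $\Gamma_0(\fn)/\F_q^\times$ (see Lemma~\ref{lem:eta}).

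\subsection*{Further directions}
We do not treat reducible $\rho_\fm$, and our arguments do not apply to $\ell=p$. We expect a similar theorem over an arbitrary global function field, at least when $\rho_\fm$ is not induced from the constant quadratic extension. For modular curves of $\mathcal D$-elliptic sheaves we expect, in analogy with~\cite{manning}, a further factor $2$ for each ramified place of $\mathcal D$ at which $\rho_\fm$ is scalar. Neither expectation is proved here.

\section{Harmonic cochains and Jacobians}

This section fixes notation and collects the facts we need from Serre~\cite{serre-trees}, Gekeler~\cite{gekeler}, Gekeler--Nonnengardt~\cite{gekeler-nonnengardt} and Gekeler--Reversat~\cite{gekeler-reversat}.

Primes of $A$ are identified with their monic generators, and $|m|=q^{\deg m}$. Put $\pi=1/t$, $F_\infty=\F_q((\pi))$ and $\cO_\infty=\F_q[[\pi]]$. Let $\cE\subset\Mat_2(A)$ be the order of matrices with lower left entry divisible by $\fn$, and let $\Gamma=\Gamma_0(\fn)=\cE^\times$. For non-constant $L\in A$, let $\Gamma(L)\subset\SL_2(A)$ be the principal congruence subgroup of level $L$. Since $J_0(1)=0$, we assume that $\fn$ is non-constant.

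\subsection{Cochains on the tree}

Let $\cT$ be the tree of homothety classes of $\cO_\infty$-lattices in $F_\infty^2$. Its vertices are the classes $x(j,u)$ of the lattices spanned by the columns of $\mat{\pi^j}{u}{0}{1}$, where $j\in\Z$ and $u\in F_\infty/\pi^j\cO_\infty$. Let $e(j,u)$ be the edge from $x(j,u)$ to $x(j-1,u)$. Every oriented edge is one of these or the opposite of one. For a function $\varphi$ on vertices or edges and $\gamma\in\GL_2(F)$, put $(\varphi|\gamma)(z)=\varphi(\gamma z)$. Functions on edges are always assumed to change sign when the orientation is reversed.

The group $\Gamma$ acts without inversions and with finite stabilisers. We write $w(z)$ for the order of $\Gamma_z/\F_q^\times$. The quotient $\Gamma\backslash\cT$ is the union of a finite graph and of a finite, non-empty set of half-lines.

For a ring $B$, let $C^0(B)$ and $C^1(B)$ be the modules of $\Gamma$-invariant $B$-valued functions on vertices and on edges. A subscript $c$ means finite support modulo $\Gamma$. With $o(e)$ and $t(e)$ the origin and the terminus of $e$, put
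$$(d\varphi)(e)=\varphi(t(e))-\varphi(o(e)),\qquad (d^*f)(x)=\sum_{o(e)=x}f(e).$$
Then
$$\Delta:=d^*d=T_\infty-q-1,$$
where $(T_\infty\varphi)(x)$ is the sum of the values of $\varphi$ at the neighbours of $x$. Consider the lattices
$$H=C^1_c(\Z)\cap\ker d^*,\qquad P=C^1(\Z)/dC^0(\Z)=\rH^1(\Gamma\backslash\cT,\Z),$$
and the natural map $\iota:H\to P$. The elements of $H$ are the cuspidal harmonic cochains. We have $P\otimes B=C^1(B)/dC^0(B)$, and every class has a representative in $C^1_c(B)$.

For $\varphi\in C^0(\Z_\ell)$, $\gamma\in\GL_2(A)$ and $j\in\Z$, let $c_\gamma(j;\varphi)$ be the mean value of $u\mapsto\varphi(\gamma x(j,u))$ on $F_\infty/\fn A$. This is an average over a finite $p$-group. Let $\cS\subset C^0(\Z_\ell)$ be the submodule on which all these constant terms vanish. Every vertex is of the form $\gamma x(j,0)$ with $j\le0$, and $c_\gamma(j;\varphi)=\varphi(\gamma x(j,0))$ for $j\le-\deg\fn$. Hence $\cS$ is contained in $C^0_c(\Z_\ell)$ and has finite rank. By strong approximation, $\cS\otimes\Qbar_\ell$ is the space of automorphic cusp forms for $\PGL_2$ over $F$ of level $\Gamma_0(\fn)$ which are unramified at infinity.

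The operator $\Delta$ is injective on $\cS$. Indeed, $\cS\otimes\Q_\ell$ and $\Delta$ are defined over $\Q$, and by the maximum principle an element of $C^0_c(\Q)$ killed by $\Delta$ is constant, hence zero.

\subsection{Fourier expansions}

For $y=\sum y_i\pi^i\in F_\infty$, put $\nu(y)=q-1$ if $y_1=0$, and $\nu(y)=-1$ otherwise. Thus $\nu(y)=\sum_{c\in\F_q^\times}\psi_0(cy_1)$ for any non-trivial character $\psi_0$ of $\F_q$.

Let $B$ be a $\Z[1/p]$-algebra. Fourier inversion on $F_\infty/(A+\pi^j\cO_\infty)$ shows that every $\varphi\in C^0(B)$ has a unique expansion
\begin{equation}\label{eq:fourier0}
\varphi(x(j,u))=c(j)+q^{2-j}\sum_{\deg m\le j-2}a(m,j-2-\deg m;\varphi)\,\nu(mu)
\end{equation}
with coefficients $c(j)$ and $a(m,i;\varphi)$ in $B$. Here and below $m$ runs over monic polynomials. For $\varphi\in\cS$ we have $c(j)=0$. For $h\in H\otimes B$ the expansion takes the form
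\begin{equation}\label{eq:fourier1}
h(e(j,u))=q^{2-j}\sum_{\deg m\le j-2}a(m;h)\,\nu(mu)
\end{equation}
(see \cite[\S3]{gekeler}, where the coefficients are normalised differently).

\subsection{Hecke algebras}

For a prime $\fp$ put
$$V_\fp\varphi=\varphi|\mat{\fp}{0}{0}{1},\qquad U_\fp\varphi=\sum_{b\bmod\fp}\varphi|\mat{1}{b}{0}{\fp}.$$
Let $T_\fp=U_\fp+V_\fp$ if $\fp\nmid\fn$, and $T_\fp=U_\fp$ if $\fp\mid\fn$. The $T_\fp$ preserve $C^i$, $C^i_c$ and $\cS$, and they commute with each other and with $d$ and $d^*$. Substitution in \eqref{eq:fourier0} gives
\begin{equation}\label{eq:hecke}
\begin{split}
a(m,i;U_\fp\varphi)&=a(\fp m,i;\varphi),\qquad a(m,i;V_\fp\varphi)=|\fp|\,a(m/\fp,i;\varphi),\\
a(m,i;T_\infty\varphi)&=a(m,i+1;\varphi)+q\,a(m,i-1;\varphi),
\end{split}
\end{equation}
where a coefficient with non-integral or negative index is zero. The first line also holds for the expansions \eqref{eq:fourier1}. Define $T_m$ multiplicatively by $T_{\fp^{i+1}}=T_\fp T_{\fp^i}-|\fp|T_{\fp^{i-1}}$ for $\fp\nmid\fn$, and $T_{\fp^i}=T_\fp^i$ for $\fp\mid\fn$. Then $a(m;h)=a(1;T_mh)$.

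Let $\T\subset\End(H)$ be the ring generated by the $T_\fp$. Let $\Lambda_0\subset\End(\cS)$ be the $\Z_\ell$-algebra generated by the $T_\fp$ and by $T_\infty$. The first half of the next lemma is due to Gekeler~\cite{gekeler}.

\begin{lemma}\label{lem:duality}
The pairings $(T,h)\mapsto a(1;Th)$ and $(T,\varphi)\mapsto a(1,0;T\varphi)$ give Hecke equivariant isomorphisms
$$H\otimes\Z_\ell\simeq\Hom(\T,\Z_\ell),\qquad\cS\simeq\Hom(\Lambda_0,\Z_\ell).$$
\end{lemma}

\begin{proof}
By \eqref{eq:hecke}, each coefficient of $\varphi\in\cS$ equals $a(1,0;T\varphi)$ for some $T\in\Lambda_0$ independent of $\varphi$. If all these numbers are divisible by $\ell$, then so are the values of $\varphi$, and $\varphi\in\ell\cS$. Hence the second map is injective with torsion-free cokernel. If $a(1,0;T\varphi)=0$ for all $\varphi$, then all coefficients of every $T\varphi$ vanish, so $T=0$. Hence the cokernel has rank zero. The proof for $H$ is the same.
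\end{proof}

\subsection{Uniformisation at infinity}

We let the Hecke correspondences act on $J$ by Picard functoriality. This identifies $\T$ with a subring of $\End(J)$.

\begin{thm}[\cite{gekeler-nonnengardt}, \cite{gekeler-reversat}]\label{thm:unif}
\begin{enumerate}[(a)]
\item The sum $\langle f,h\rangle=\sum_e f(e)h(e)/w(e)$, taken over the unoriented edges of $\Gamma\backslash\cT$, defines a perfect pairing $P\times H\to\Z$.
\item There is a Hecke equivariant exact sequence of rigid analytic groups over $F_\infty$
$$0\to H\to P\otimes\mathbb G_m\to J\to0.$$
The composite of $H\to P\otimes F_\infty^\times$ with the valuation is $\iota$, up to sign.
\end{enumerate}
\end{thm}

The pairing is positive definite on $H$, so $\iota$ is injective with finite cokernel. This cokernel is $\Phi$ (see \cite[Exp.~IX, \S11]{sga7}). Taking Tate modules in (b) gives an exact sequence of $\T[D_\infty]$-modules
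\begin{equation}\label{eq:tate}
0\to P\otimes\Z_\ell(1)\to\Ta_\ell(J)\to H\otimes\Z_\ell\to0,
\end{equation}
where $D_\infty$ acts trivially on $P$ and $H$. If $t_\ell:I_\infty\twoheadrightarrow\Z_\ell(1)$ is the tame character and $\bar z$ is the image of $z\in\Ta_\ell(J)$ in $H\otimes\Z_\ell$, then
\begin{equation}\label{eq:monodromy}
\tau z-z=\pm\,\iota(\bar z)\otimes t_\ell(\tau)\qquad(\tau\in I_\infty).
\end{equation}

Let $W$ be the Atkin--Lehner involution of level $\fn$, which is defined over $F$. The adjoint of $T\in\T$ is $WTW$, both for $\langle\ ,\ \rangle$ and for the Weil pairing. Twisting these pairings by $W$ and using Lemma~\ref{lem:duality}, we obtain isomorphisms of $\T$-modules
\begin{equation}\label{eq:selfdual}
P\otimes\Z_\ell\simeq\T\otimes\Z_\ell,\qquad J[\fm]\simeq\Hom(M/\fm M,\mu_\ell).
\end{equation}
The second one is $G_F$-equivariant.

\section{Hecke operators}

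From now on $\fm$ is as in Theorem~\ref{thm:main} and $\kappa=\T/\fm$. Let $\fb\subset\Tm$ be the annihilator of $\Phi_\fm$. By \eqref{eq:selfdual} we have $\Phi_\fm\simeq\Tm/\fb$. This section proves two results about cochains: a form of Ihara's lemma, and a description of $\Tm/\fb$ in terms of $\Lambda_0$. In both, the irreducibility of $\rho_\fm$ enters through Hecke operators at auxiliary primes.

\subsection{Auxiliary primes}\label{ss:aux}

Let $L$ be non-constant and let $\fq\equiv1\bmod L$ be a prime. For a $\Gamma(L)$-invariant function $\varphi$ on vertices or edges, put $T_\fq\varphi=\sum_\delta\varphi|\delta$, where $\delta$ runs over
$$\Gamma(L)\backslash\{\delta\in\Mat_2(A):\ \det\delta=\fq,\ \delta\equiv1\bmod L\}.$$
The map $\delta\mapsto\ker(\delta\bmod\fq)$ identifies this set with $\PP^1(A/\fq)$. Representatives are
\begin{equation}\label{eq:reps}
\mat{\fq}{0}{0}{1}\quad\text{and}\quad\mat{1}{Lb}{0}{\fq}\quad(b\bmod\fq).
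\end{equation}
So $T_\fq\varphi$ does not change if $L$ is replaced by a multiple dividing $\fq-1$, and on $\Gamma$-invariant functions we recover the previous operator when $\fn\mid L$. These operators commute with each other and with $d$. They act on constants by $|\fq|+1$.

Let $\gamma\in\Mat_2(A)$ have determinant $D\ne0$, and suppose that $\fq\equiv1\bmod LD$. Then $\varphi|\gamma$ is $\Gamma(LD)$-invariant. Moreover $\delta\mapsto\gamma\delta\gamma^{-1}$ takes representatives of level $LD$ to representatives of level $L$, because $\gamma$ is invertible modulo $\fq$. Hence
\begin{equation}\label{eq:commute}
T_\fq(\varphi|\gamma)=(T_\fq\varphi)|\gamma.
\end{equation}

\begin{lemma}\label{lem:primes}
Let $L\in A$ be non-constant and divisible by $\fn$.
\begin{enumerate}[(a)]
\item There is a prime $\fq\equiv1\bmod L$ with $T_\fq-|\fq|-1\notin\fm$.
\item If $\rho_\fm(D_\infty)=\{1\}$, there are primes $\fq,\fq'\equiv1\bmod L$ of the same odd degree with $T_\fq-T_{\fq'}\notin\fm$.
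\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_L$ be the Carlitz cyclotomic field of conductor $L$. It is abelian over $F$, the primes $\fq\nmid L$ which split completely in it are those congruent to $1$ modulo $L$, and its places above $\infty$ have degree $1$. Let $G'\subset G_F$ be the subgroup fixing $F_L\Fbar_q$. The determinant of $\rho_\fm$ is trivial on $G'$. If the trace were identically $2$ on $G'$, then $\rho_\fm(G')$ would be a normal unipotent subgroup of an irreducible group, hence trivial, and $\rho_\fm$ would have abelian image. So there is $\sigma\in G'$ with $\Tr\rho_\fm(\sigma)\ne2$.

Let $F'/F$ be a finite Galois extension containing $F_L$, $\F_{q^2}$ and the field cut out by $\rho_\fm$. A prime whose Frobenius in $\Gal(F'/F)$ is conjugate to $\sigma$ satisfies (a).

For (b), choose a Frobenius element $\phi\in D_\infty$ acting trivially on $F_L$, and let $\F_{q^n}$ be the constant field of $F'$. Both $\phi$ and $\phi\sigma$ act on $\F_{q^n}$ as the $q$-th power map. By Chebotarev's theorem, both occur as Frobenius classes of primes of any sufficiently large degree congruent to $1$ modulo $n$. Such a degree is odd, and $\Tr\rho_\fm(\phi)=2\ne\Tr\rho_\fm(\phi\sigma)$.
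\end{proof}

\subsection{Ihara's lemma}\label{ss:ihara}

Let $B$ be a finite quotient ring of $\Tm$, and let $t_\fq\in B$ be the image of $T_\fq$. Call a $B$-valued function on vertices or edges a \emph{congruence function} if it is invariant under some $\Gamma(L)$. Let $\cW^0$ (resp.\ $\cW^1$) be the module of congruence functions $\varphi$ on vertices (resp.\ edges) such that, for $L$ sufficiently divisible,
$$T_\fq\varphi=t_\fq\varphi\quad\text{for all primes }\fq\equiv1\bmod L.$$
By \eqref{eq:commute}, both modules are stable under $\GL_2(F)$.

\begin{lemma}\label{lem:primitive}
The map $d:\cW^0\to\cW^1$ is injective. If $f\in\cW^1$ and $f=dg$ for a congruence function $g$, then $f\in d\cW^0$.
\end{lemma}

\begin{proof}
The kernel of $d$ consists of constants, and Lemma~\ref{lem:primes}(a) shows that $\cW^0$ contains no non-zero constant.

For the second assertion take $L$ sufficiently divisible. For each $\fq\equiv1\bmod L$ the function $(T_\fq-t_\fq)g$ is killed by $d$, so it is constant. Let $\fq_0$ be as in Lemma~\ref{lem:primes}(a). Then $T_{\fq_0}-t_{\fq_0}$ is invertible on constants, so after adding a constant to $g$ we may assume that it kills $g$. It then kills the constants $(T_\fq-t_\fq)g$, which therefore vanish.
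\end{proof}

As in Ribet's proof of the classical lemma~\cite{ribet-icm}, the main input is the congruence subgroup property. We use it in the following form, due to Serre~\cite{serre-csp}: for a prime $\fp$, every subgroup of finite index in $\SL_2(A[1/\fp])$ contains a principal congruence subgroup.

\begin{prop}\label{prop:ihara}
Let $f\in\cW^1$ be invariant under $\mat{1}{A}{0}{1}$. Suppose that $f-cV_\fp f\in d\cW^0$ for some prime $\fp$ and some $c\in B$. Then $f\in d\cW^0$.
\end{prop}

\begin{proof}
Let $\bar f$ be the class of $f$ in $\cW^1/d\cW^0$, and let $\Sigma$ be its stabiliser in $\SL_2(A[1/\fp])$. It contains some $\Gamma(L)$ fixing $f$. For all $i\ge0$ we have $\bar f=c^iV_\fp^i\bar f$, and $V_\fp^if$ is invariant under translations by $\fp^{-i}A$. So $\Sigma$ also contains $\mat{1}{A[1/\fp]}{0}{1}$.

We claim that $\Sigma$ has finite index. Write $L=\fp^aL'$ with $\fp\nmid L'$. Let $\overline\Sigma$ be the closure of $\Sigma$ in $\SL_2(F_\fp)\times\prod_{\fq\ne\fp}\SL_2(A_\fq)$, where subscripts denote completions. It contains the closure $K$ of $\Gamma(L)$, which is the open principal congruence subgroup of level $L$. Hence $\overline\Sigma=\Sigma K$ and $\overline\Sigma\cap\SL_2(A[1/\fp])=\Sigma$. For $b\in L'A[1/\fp]$, the part of $\mat1b01$ away from $\fp$ lies in $K$, so its component at $\fp$ lies in $\overline\Sigma$. Thus $\overline\Sigma\cap\SL_2(F_\fp)$ is an open subgroup containing $\mat1{F_\fp}01$, and it is therefore all of $\SL_2(F_\fp)$. It follows that $\Sigma$ contains the principal congruence subgroup of level $L'$, which proves the claim.

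Since $\cT$ is a tree, $f=dh$ for some function $h$ on vertices. By Lemma~\ref{lem:primitive}, for $\gamma\in\Sigma$ there is a unique $g_\gamma\in\cW^0$ with $dg_\gamma=f|\gamma-f$. Uniqueness gives $g_{\gamma\delta}=g_\gamma|\delta+g_\delta$. The function
$$\chi(\gamma)=h|\gamma-h-g_\gamma$$
is constant and satisfies the same cocycle relation, so $\chi:\Sigma\to B$ is a homomorphism. As $B$ is finite, Serre's theorem shows that $\chi$ vanishes on $\Gamma(L'')$ for some multiple $L''$ of $L$. For $\gamma$ in this group we also have $g_\gamma=0$, so $h|\gamma=h$. Lemma~\ref{lem:primitive} now gives $f\in d\cW^0$.
\end{proof}

\subsection{Forms unramified at infinity}

In this subsection we assume that $\rho_\fm(D_\infty)=\{1\}$. Choose $\fq$ and $\fq'$ as in Lemma~\ref{lem:primes}(b) with $L=\fn$, and put $\eta=T_\fq-T_{\fq'}$.

\begin{lemma}\label{lem:eta}
For every $\varphi\in C^0(\Z_\ell)$ we have $\eta\varphi\in\cS\cap d^*C^1_c(\Z_\ell)$.
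\end{lemma}

\begin{proof}
Let $n=\deg\fq=\deg\fq'$. By \eqref{eq:commute} and \eqref{eq:reps},
$$c_\gamma(j;T_\fq\varphi)=c_\gamma(j-n;\varphi)+q^nc_\gamma(j+n;\varphi).$$
The same formula holds for $\fq'$, so $\eta\varphi\in\cS$.

We next show that $(\eta\varphi)(x)\in w(x)\Z_\ell$ for each vertex $x$. Let $Q$ be a Sylow $\ell$-subgroup of $\Gamma_x/\F_q^\times$, which we may assume to be non-trivial, and let $\tilde Q\subset\Gamma_x$ be its inverse image. The order of $\tilde Q$ is prime to $p$. Reduction modulo a prime factor of $\fn$ therefore embeds $\tilde Q$ in a group of upper triangular matrices, and then in its diagonal quotient. So $\tilde Q$ is abelian, and the algebra $\F_q[\tilde Q]\subset\cE$ is isomorphic to $\F_{q^2}$ or to $\F_q\times\F_q$. This algebra preserves the lattices in the class $x$.

We have $(T_\fq\varphi)(x)=\sum_\delta\varphi(\delta x)$, where $\delta$ runs over
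$$\Gamma\backslash\{\delta\in\cE:\det\delta\in\fq\F_q^\times\}\simeq\PP^1(A/\fq).$$
The summand is constant on the orbits of $Q$. If $\F_q[\tilde Q]\simeq\F_{q^2}$, then $Q$ acts freely because $n$ is odd, and $\#Q$ divides both $(T_\fq\varphi)(x)$ and $(T_{\fq'}\varphi)(x)$. Otherwise let $\epsilon_1,\epsilon_2$ be the primitive idempotents of $\F_q[\tilde Q]$. Then $Q$ acts freely away from two points, represented by $\fq\epsilon_1+\epsilon_2$ and $\epsilon_1+\fq\epsilon_2$. Since $\fq/\fq'\in\cO_\infty^\times$, the element $(\fq/\fq')\epsilon_1+\epsilon_2$ fixes $x$, so
$$(\fq\epsilon_1+\epsilon_2)x=(\fq'\epsilon_1+\epsilon_2)x.$$
The same holds with $\epsilon_1$ and $\epsilon_2$ exchanged. The contributions of the fixed points to $(\eta\varphi)(x)$ thus cancel, and again $\#Q$ divides $(\eta\varphi)(x)$.

For a vertex $x$, and for an edge $e$ with opposite $\bar e$, put
$$\varphi_x=\sum_{\gamma\in\Gamma/\F_q^\times}\mathbf 1_{\gamma x}=w(x)\mathbf 1_{\Gamma x},\qquad f_e=\sum_{\gamma\in\Gamma/\F_q^\times}(\mathbf 1_{\gamma e}-\mathbf 1_{\gamma\bar e}).$$
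Then $d^*f_e=\varphi_{o(e)}-\varphi_{t(e)}$. We have shown that $\eta\varphi=\sum\lambda_x\varphi_x$, a finite sum over vertices of $\Gamma\backslash\cT$ with $\lambda_x\in\Z_\ell$. Since $\Delta=d^*d$ is invertible on $\cS\otimes\Q_\ell$, the function $\eta\varphi$ is a $\Q_\ell$-linear combination of the $d^*f_e$. Hence $\sum\lambda_x=0$. As $\Gamma\backslash\cT$ is connected, $\eta\varphi$ is then a $\Z_\ell$-linear combination of the $d^*f_e$.
\end{proof}

The next proposition rests on the familiar description of a component group as the cokernel of a Laplacian.

\begin{prop}\label{prop:raising}
There is a local factor $\Lambda$ of $\Lambda_0$ and an isomorphism $\Lambda/\Delta\Lambda\simeq\Tm/\fb$ respecting all the $T_\fp$, provided that $\fb\ne\Tm$. The element $\Delta$ is a non-zero-divisor in $\Lambda$.
\end{prop}

\begin{proof}
For $\varphi\in\cS$, choose $f\in C^1_c(\Z_\ell)$ with $d^*f=\eta\varphi$. It is unique modulo $H\otimes\Z_\ell$, so its class $\theta(\varphi)$ in $\Phi\otimes\Z_\ell=(P/\iota H)\otimes\Z_\ell$ is well defined. The map $\theta$ commutes with the $T_\fp$. It kills $\Delta\cS$, since for $\varphi=\Delta\psi$ we can take $f=d\eta\psi$.

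If $\theta(\varphi)=0$, then $f=h+d\psi$ with $h\in H\otimes\Z_\ell$ and $\psi\in C^0(\Z_\ell)$. Then $\eta^2\varphi=\Delta\eta\psi$, which lies in $\Delta\cS$ by Lemma~\ref{lem:eta}. On the other hand, for any $f\in C^1_c(\Z_\ell)$ we have $\eta d^*f\in\cS$, and $\theta(\eta d^*f)$ is the class of $\eta^2f$. So $\eta^2$ kills the kernel and the cokernel of
$$\theta:\cS/\Delta\cS\to\Phi\otimes\Z_\ell.$$
View both sides as modules over the polynomial ring over $\Z_\ell$ in the $T_\fp$, and localise at the inverse image of $\fm$. As $\eta\notin\fm$, we get $(\cS/\Delta\cS)_\fm\simeq\Phi_\fm$.

Since $\Delta$ is injective on $\cS$, it is a non-zero-divisor in $\Lambda_0$. By Lemma~\ref{lem:duality}, the module $\cS/\Delta\cS$ is the Pontryagin dual of $\Lambda_0/\Delta\Lambda_0$, so it is faithful over this ring. The ring is generated by the $T_\fp$, because $T_\infty=q+1$ in it. Comparing the algebras generated by the $T_\fp$ on the two localised modules gives the result.
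\end{proof}

\section{Galois representations}

We now prove the results stated in the introduction. We first show that the toric part generates $M$ if and only if $\fa=\fb$. We then obtain this equality from the automorphy of a universal deformation together with Proposition~\ref{prop:ihara}. Finally, Proposition~\ref{prop:raising} gives the lower bound for the multiplicity.

We use the Langlands correspondence for $\GL_2$ over $F$, due to Drinfeld, in the form given in \cite[VI.9, VII.6]{lafforgue}. Cuspidal automorphic representations with central character of finite order correspond to irreducible two-dimensional $\ell$-adic representations of $G_F$ which are unramified almost everywhere and have determinant of finite order. The two are unramified at the same places, where Satake parameters match Frobenius eigenvalues, and the Galois representations are pure of weight $0$. We twist by a square root of the cyclotomic character $\varepsilon$, so that the trace of $\Frob_v$ is the eigenvalue of $T_v$.

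\subsection{The Tate module}\label{ss:tate}

By \cite{drinfeld}, $M\otimes\Qbar_\ell$ is a direct sum of two-dimensional representations of $G_F$. On each of them $T_\fp$ acts by a scalar for $\fp\nmid\fn$, and $\Frob_\fp$ has this scalar as its trace and $|\fp|$ as its determinant. Let $\T'\subset\Tm$ be the $\Z_\ell$-subalgebra generated by these $T_\fp$. Since $\rho_\fm$ is absolutely irreducible, \cite[Th\'eor\`eme~2]{carayol} shows that all the summands are specialisations of one representation
$$\rho:G_F\to\GL_2(\T')\subset\GL_2(\Tm).$$
It is unramified outside $\fn\infty$ and has determinant $\varepsilon$.

By Burnside's theorem and Nakayama's lemma, the map $\T'[G_F]\to\Mat_2(\T')$ is surjective. Its kernel kills $M\otimes\Qbar_\ell$, hence $M$. So the actions of $G_F$ and $\Tm$ make $M$ a module over $\Mat_2(\Tm)$, and
\begin{equation}\label{eq:morita}
M\simeq V\otimes_{\Tm}N,\qquad V=\Tm^2,
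\end{equation}
for some $\Z_\ell$-free $\Tm$-module $N$ with trivial Galois action. Put $r=\dim_\kappa N/\fm N$. Since $\rho_\fm^\vee(1)\simeq\rho_\fm$, we deduce from \eqref{eq:selfdual} that $J[\fm]\simeq\rho_\fm^{\oplus r}$.

Fix a generator of $\Z_\ell(1)$. By \eqref{eq:selfdual}, the localisation of \eqref{eq:tate} reads
\begin{equation}\label{eq:filtration}
0\to\Tm z_0\to M\to H_\fm\to0,
\end{equation}
where $z_0$ is a basis of $P_\fm$ on which $D_\infty$ acts through $\varepsilon$. The map $\iota$ identifies $H_\fm$ with $\fb z_0$. In particular $M[1/\ell]$ is free of rank $2$ over $\Tm[1/\ell]$, with $z_0$ as part of a basis, and $N[1/\ell]$ is free of rank $1$. Hence traces on $V$ can be computed on $M[1/\ell]$, and
\begin{equation}\label{eq:trace}
\Tr\rho(\sigma)=1+\varepsilon(\sigma)\qquad(\sigma\in D_\infty).
\end{equation}

\begin{lemma}\label{lem:generation}
Let $M_0=\Mat_2(\Tm)z_0$ be the $\Tm[G_F]$-module generated by $z_0$. Then $\fa\subset\fb$ and $M/M_0\simeq\fb/\fa$. The ring $\Tm/\fa$ is finite.
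\end{lemma}

\begin{proof}
Let $\mu$ be the composite $M\to H_\fm\overset{\iota}{\to}\Tm z_0$. Its image is $\fb z_0$, and its kernel is $\Tm z_0\subset M_0$. By \eqref{eq:monodromy}, the operators $\tau-1$ with $\tau\in I_\infty$ are exactly the $\Z_\ell$-multiples of $\mu$.

For $X\in\Mat_2(\Tm)$, the endomorphism $Y=(\rho(\tau)-1)X$ maps $M[1/\ell]$ into the direct summand spanned by $z_0$. Therefore $Yz_0=\Tr(Y)z_0$. As $X$ and $\tau$ vary, the elements $\Tr(Y)$ generate $\fa$. Hence $\mu(M_0)=\fa z_0$, which proves the first assertion. The second follows because $M_0[1/\ell]=M[1/\ell]$ and $\Phi$ is finite.
\end{proof}

\subsection{Deformations unramified at infinity}

In this subsection we assume that $\rho_\fm$ is unramified at infinity. Let $U\subset\PP^1_{\F_q}$ be the complement of the zeros of $\fn$. This is an affine curve containing the rational point $\infty$. Put $\overline U=U\otimes\Fbar_q$.

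Let $\tilde R$ be the universal deformation ring of $\rho_\fm$ as a representation of $\pi_1(U)$, over the ring of Witt vectors $W(\kappa)$. It is topologically generated by traces~\cite{mazur-def}. Let $R$ be its quotient by the single relation that $\Frob_\infty$ has determinant $q$, and let $\rho_R$ be the deformation over $R$.

We need the following theorem of de Jong \cite[Theorem~1.2]{dejong}: if $\kappa'$ is a finite field of characteristic $\ell\ne p$, every continuous representation $\pi_1(U)\to\GL_2(\kappa'((T)))$ maps $\pi_1(\overline U)$ onto a finite group. The next proposition is a variant of results in \cite[\S3]{dejong} and \cite[\S5]{bhkt}. We give the argument because we allow $\ell=2$ and do not assume that $\rho_\fm$ is irreducible on $\pi_1(\overline U)$.

\begin{prop}\label{prop:R}
The ring $R$ is reduced, and it is finite and flat over $\Z_\ell$.
\end{prop}

\begin{proof}
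Put $h^i=\dim_\kappa\rH^i(\pi_1(U),\ad\rho_\fm)$. The groups $\rH^i(\pi_1(\overline U),\ad\rho_\fm)$ are finite and vanish for $i\ge2$, so the Hochschild--Serre spectral sequence gives $h^0-h^1+h^2=0$. Here $h^0=1$. Hence $\tilde R$ is a quotient of a power series ring over $W(\kappa)$ in $h^1$ variables by $h^1-1$ relations, and $R$ is a quotient of it by $h^1$ relations. If $R/\ell R$ is Artinian, these relations and $\ell$ form a regular sequence, and $R$ is finite and flat.

Suppose that $R/\ell R$ is not Artinian. Normalising a one-dimensional integral quotient, we get a local homomorphism $R\to\kappa'[[T]]$ with infinite image. Let $\rho'$ be the resulting representation. By de Jong's theorem, some power $\rho'(\Frob_\infty)^n$ with $n>0$ centralises $\rho'(\pi_1(\overline U))$. Since $\Frob_\infty$ and $\pi_1(\overline U)$ generate $\pi_1(U)$ topologically, this power commutes with the image of $\rho'$, so it is scalar. Its determinant $q^n$ lies in $\F_\ell^\times$, so it has finite order. Thus $\rho'$ has finite image and its traces lie in $\kappa'$. This is impossible, because traces generate $R$.

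It remains to show that, for a homomorphism $x$ from $R$ to a finite extension $E$ of $\Q_\ell$, every $\Z_\ell$-linear derivation $R\to E$ at $x$ is zero. Such a derivation gives a class $c\in\rH^1(\pi_1(U),\ad\rho_x)$ with $\Tr c(\Frob_\infty)=0$. Since traces generate $R$, it suffices to show that $c=0$.

The representation $\rho_x$ is absolutely irreducible. The character $\varepsilon^{-1}\det\rho_x$ is trivial on $\Frob_\infty$, so it has finite order by class field theory. Hence $\ad\rho_x$ is pure of weight $0$. By \cite[3.3.5]{deligne}, the weights of $\rH^1(\overline U,\ad\rho_x)$ are at least $1$, so this space has no Frobenius invariants. Therefore $c$ comes from
$$\rH^1\big(\Gal(\Fbar_q/\F_q),\ E\oplus\rH^0(\overline U,\ad^0\rho_x)\big).$$
By Schur's lemma, Frobenius has no invariants on the second summand, hence no coinvariants. So $c$ is a scalar multiple of the degree homomorphism, and $\Tr c(\Frob_\infty)=0$ forces $c=0$.
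\end{proof}

For a closed point $v$ of $U$, define $\alpha(v^i)\in R$ by
$$\sum_{i\ge0}\alpha(v^i)X^i=\det\big(1-\rho_R(\Frob_v)X\big)^{-1}.$$
Extend $\alpha$ multiplicatively to the monic polynomials prime to $\fn$, and put $\beta_i=\alpha(\infty^i)$. Define an $R$-valued function on the vertices of $\cT$ by
\begin{equation}\label{eq:gR}
g_R(x(j,u))=q^{2-j}\sum_{\substack{\deg m\le j-2\\(m,\fn)=1}}\alpha(m)\,\beta_{j-2-\deg m}\,\nu(mu).
\end{equation}

\begin{cor}\label{cor:automorphy}
The function $g_R$ is invariant under $\Gamma(\fn^k)$ for some $k\ge1$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:R}, the homomorphisms $x:R\to\Qbar_\ell$ are finite in number and separate the elements of $R$. It thus suffices to treat each $x\circ g_R$.

Let $\Pi$ be the cuspidal representation corresponding to $\rho_x$. It is unramified outside $\fn$, and its central character is trivial on $F_\infty^\times$. We use its Whittaker model for the additive character attached to $\psi_0$ and $dt$. Choose a pure tensor $\prod_vW_v$ as follows. For $v\mid\fn$, let $W_v(\mat y001)$ be the characteristic function of the units; this function belongs to the Kirillov model~\cite[\S2]{jacquet-langlands}. For the other $v$, let $W_v$ be spherical. With the usual normalisation, if $y$ has valuation $i$, then
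$$W_\fp(\mat y001)=|\fp|^{-i}x(\alpha(\fp^i)),\qquad W_\infty(\mat y001)=q^{2-i}x(\beta_{i-2}),$$
where terms with negative index are zero. The shift at infinity is due to the double pole of $dt$.

The associated cusp form is $\gamma\mapsto\sum_{\xi\in F^\times}\prod_vW_v(\mat\xi001\gamma_v)$. Its restriction to $\GL_2(F_\infty)$ is a function on the vertices of $\cT$, invariant under some $\Gamma(\fn^k)$. Evaluating it at $\mat{\pi^j}u01$ and writing $\xi=cm$ with $c\in\F_q^\times$, we obtain $x(g_R(x(j,u)))$.
\end{proof}

\subsection{Level lowering at infinity}

We now prove Theorem~\ref{thm:structure}. The main point is the following.

\begin{prop}\label{prop:lowering}
We have $\fa=\fb$ and $M=M_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generation} it suffices to prove that $\fb\subset\fa$, and we may assume that the finite ring $B=\Tm/\fa$ is non-zero. Then $\rho\bmod\fa$ is a deformation of $\rho_\fm$ which factors through $\pi_1(U)$ and has determinant $\varepsilon$. It gives a homomorphism $R\to B$ sending $\alpha(m)$ to $T_m$. By \eqref{eq:trace}, the series $\sum\beta_iX^i$ is sent to $(1-X)^{-1}(1-qX)^{-1}$. Hence, with $\beta_{-1}=0$, we have $\beta_i-q\beta_{i-1}=1$ in $B$ for all $i\ge0$. If $g$ denotes the image of $g_R$, then \eqref{eq:gR} gives
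\begin{equation}\label{eq:dg}
-(dg)(e(j,u))=q^{2-j}\sum_{\substack{\deg m\le j-2\\(m,\fn)=1}}T_m\,\nu(mu).
\end{equation}
By Corollary~\ref{cor:automorphy}, $g$ is a congruence function.

Lemma~\ref{lem:duality} identifies $\Hom(H_\fm,\Z_\ell)$ with $\Tm$. Let $f\in H_\fm\otimes_{\Z_\ell}\Tm$ be the element for which this identification is $\lambda\mapsto(\lambda\otimes1)f$. It is a $\Tm$-valued eigenform, with $a(m;f)=T_m$ for all $m$. Let $f_0$ be its reduction modulo $\fa$. Let $\fp_1,\dots,\fp_s$ be the prime factors of $\fn$, let $c_i\in B$ be the image of $|\fp_i|^{-1}T_{\fp_i}$, and put
$$f_i=f_{i-1}-c_iV_{\fp_i}f_{i-1}\qquad(1\le i\le s).$$
In the notation of \S\ref{ss:ihara}, all the $f_i$ lie in $\cW^1$, and they are invariant under $\mat1A01$. By \eqref{eq:hecke}, the $i$-th step deletes the coefficients with index divisible by $\fp_i$ and keeps the others. Comparing with \eqref{eq:dg}, we find $f_s=-dg$. So $f_s\in d\cW^0$ by Lemma~\ref{lem:primitive}, and $s$ applications of Proposition~\ref{prop:ihara} give $f_0=dg_0$ with $g_0\in\cW^0$. Since $d$ is injective on $\cW^0$ and $f_0$ is $\Gamma$-invariant, $g_0$ is $\Gamma$-invariant. Thus $f_0$ has class zero in $P\otimes B$, that is,
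$$(\iota\otimes1)f\in P_\fm\otimes_{\Z_\ell}\fa.$$

The transpose of $\iota$ is the $\Tm$-linear map
$$\Hom(P_\fm,\Z_\ell)\to\Hom(H_\fm,\Z_\ell)=\Tm,\qquad\lambda\mapsto(\lambda\iota\otimes1)f.$$
We have just shown that its image lies in $\fa$. Its cokernel is the Pontryagin dual of $\Phi_\fm$, whose annihilator is $\fb$. So the image equals $\fb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We have $\Phi_\fm\simeq\Tm/\fb=\Tm/\fa$. It remains to identify the module $N$ of \eqref{eq:morita}. Write $z_0=(n_1,n_2)\in N^2$, and consider
$$V\to N,\qquad v=(v_1,v_2)\mapsto v\wedge z_0=v_1n_2-v_2n_1.$$
This map is surjective because $M=M_0$. For $\sigma\in D_\infty$ we have
$$\sigma v\wedge z_0=\varepsilon(\sigma)^{-1}\,\sigma v\wedge\sigma z_0=v\wedge z_0,$$
so it factors through $V_{D_\infty}$. By \eqref{eq:monodromy} and \eqref{eq:filtration}, the coinvariants of $V[1/\ell]\simeq M[1/\ell]$ are $H_\fm[1/\ell]$, which has the same dimension as $N[1/\ell]$. As $N$ is $\Z_\ell$-free, the kernel of $V_{D_\infty}\to N$ is the torsion submodule.
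\end{proof}

\subsection{Proof of the main theorem}

Let $\bar z_0$ be the image of $z_0$ in $M/\fm M=\rho_\fm\otimes_\kappa N/\fm N$. By Proposition~\ref{prop:lowering} it generates this module over $\Mat_2(\kappa)$. In particular $\bar z_0\ne0$ and $r\le2$. Reducing \eqref{eq:filtration} modulo $\fm$, we get
$$\dim_\kappa H_\fm/\fm H_\fm=2r-1.$$
By Lemma~\ref{lem:duality}, this is the Cohen--Macaulay type of $\Tm$. If $r=1$, then $N$ is cyclic and faithful, so $M\simeq V$ is free. It therefore remains to show that $r=1$ in case (a) and that $r\ne1$ in case (b).

Suppose that $\rho_\fm(D_\infty)\ne\{1\}$. The subspace of $\rho_\fm$ on which $D_\infty$ acts through $\varepsilon$ has dimension at most $1$. Otherwise, taking determinants would give $\varepsilon^2\equiv\varepsilon$ on $D_\infty$, and $D_\infty$ would act trivially. Since $D_\infty$ acts on $\bar z_0$ through $\varepsilon$, this vector is a pure tensor. As it generates $M/\fm M$, we have $r=1$.

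Suppose now that $\rho_\fm(D_\infty)=\{1\}$. Then $q\equiv1\bmod\ell$, and $\fb=\fa$ is a proper ideal. Let $\Lambda$ be the local ring of Proposition~\ref{prop:raising}, with maximal ideal $\fm_\Lambda$. By the Langlands correspondence and \cite[Th\'eor\`eme~2]{carayol}, applied to the reduced subalgebra generated by the $T_v$ with $v\in U$, there is a representation
$$\rho_\Lambda:\pi_1(U)\to\GL_2(\Lambda)$$
of determinant $\varepsilon$ with $\Tr\rho_\Lambda(\Frob_v)=T_v$ for all $v\in U$, including $v=\infty$. Over $\Lambda/\Delta\Lambda\simeq\Tm/\fa$, the representations $\rho_\Lambda$ and $\rho$ have the same trace. They are therefore isomorphic, by \cite[Th\'eor\`eme~1]{carayol}. Put
$$X=\rho_\Lambda(\Frob_\infty)-q.$$
The entries of $X$ lie in $\fm_\Lambda$, and
$$\det X=q^2-qT_\infty+q=-q\Delta.$$

Assume that $r=1$. Then $z_0$ is a vector of $M\simeq V$ which is non-zero modulo $\fm$ and on which a Frobenius element at infinity acts by $q$. Reduce it modulo $\fa$ and lift the result to $\Lambda^2$. We obtain $z,y\in\Lambda^2$ with
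$$z\notin\fm_\Lambda\Lambda^2\qquad\text{and}\qquad Xz=\Delta y.$$
Multiplying by the adjugate matrix $X'$ of $X$ gives $-q\Delta z=\Delta X'y$. Since $\Delta$ is a non-zero-divisor, $z=-q^{-1}X'y$. But the entries of $X'$ lie in $\fm_\Lambda$, so $z\in\fm_\Lambda\Lambda^2$, a contradiction. Hence $r=2$, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Examples}

We finally prove Corollary~\ref{cor:examples}. We have seen that case (b) forces $\ell\mid q-1$. Assume from now on that $\ell\mid q-1$.

Let $E/F$ be an elliptic curve of conductor $\fn\infty$ with split multiplicative reduction at infinity. It is a quotient of $J_0(\fn)$, attached to a newform (see \cite[\S8]{gekeler-reversat}). So if $E[\ell]$ is absolutely irreducible, it equals $\rho_\fm$ for some $\fm$. Since $\mu_\ell\subset\F_q$, the group $D_\infty$ acts trivially on $E[\ell]$ as soon as the Tate period is an $\ell$-th power in $F_\infty$. This holds if $j(E)$ is an $\ell$-th power, because all principal units are $\ell$-th powers.

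Our curves are obtained from a curve over $\F_q(s)$ by a substitution
\begin{equation}\label{eq:subst}
s=t^{\ell^n}+c\qquad(n\ge1),
\end{equation}
where $c\in\F_q$ is a point of good reduction. The extension $\F_q(t)/\F_q(s)$ is totally ramified at $s=c$, where the $\ell$-torsion is unramified. So the substitution does not change the image of the mod~$\ell$ representation.

Consider first the curve
$$y^2+xy=x^3-\frac{36}{s-1728}\,x-\frac1{s-1728}.$$
It has invariant $s$, discriminant $s^2(s-1728)^{-3}$, and split multiplicative reduction at infinity. By Igusa~\cite{igusa}, its geometric mod~$\ell$ image generates $\SL_2(\F_\ell)$ together with $-1$, so it is absolutely irreducible. Choose $c\in\F_q\setminus\{0,1728\}$. After \eqref{eq:subst} the invariant is an $\ell$-th power in $F_\infty$, so we are in case (b). The level is divisible by the squarefree polynomial $t^{\ell^n}+c$, so infinitely many levels occur.

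Now let $\ell\ge5$ and $3\ell\mid q-1$. Choose $b\in\F_q^\times$ which is an $\ell$-th power but not a cube, and consider
$$y^2+sxy+by=x^3.$$
This equation has $c_4=s(s^3-24b)$ and discriminant $b^3(s^3-27b)$. So the curve has multiplicative reduction at the prime $s^3-27b$, split multiplicative reduction at infinity, and good reduction elsewhere. The poles of its invariant have orders $1,1,1,9$. The classical modular curve $X_0(\ell)$ has a cusp of width $\ell$, so the invariant does not factor through it, and the $\ell$-torsion is irreducible. It is absolutely irreducible because inertia at infinity acts through a transvection.

As $c$ runs over $\F_q$, the expression $27b-c^3$ takes $(q+2)/3$ values, all non-zero. Hence we can choose $c$ such that it is not an $\ell$-th power. Let $\vartheta\in\F_{q^3}$ be a cube root of $27b$. Then $\vartheta-c$ has norm $27b-c^3$, so it is not an $\ell$-th power in $\F_{q^3}$, and $t^{\ell^n}-(\vartheta-c)$ is irreducible over $\F_{q^3}$. It follows that
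$$\fp_n=(t^{\ell^n}+c)^3-27b$$
is irreducible over $\F_q$. After \eqref{eq:subst} the curve has conductor $\fp_n\infty$, and its invariant is $b^{-3}t^{9\ell^n}$ times a principal unit of $F_\infty$. So case (b) occurs in level $\fp_n$ for every $n\ge1$. The example of the introduction is obtained for $q=31$, $\ell=5$, $b=5$, $c=0$ and $n=1$.\qed

\begin{rem}
In case (b), the representation $\rho$ has a $D_\infty$-stable line over $\Tm[1/\ell]$, on which $D_\infty$ acts through $\varepsilon$. The proof of Theorem~\ref{thm:main} shows that this line does not extend to a direct summand of $V$. Its two coordinates generate a non-principal fractional ideal of $\Tm$, and this ideal is isomorphic to $N$.
\end{rem}

\end{document}
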